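\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\bm\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Prediction coefficients of growing order]{Minimax estimation of
prediction coefficients of growing order for weakly locally stationary
processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
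Roueff and S\'anchez-P\'erez showed that the linear prediction coefficients of
fixed order $d$ of a weakly locally stationary process with H\"older index
$\beta$ can be estimated at the rate $T^{-\beta/(2\beta+1)}$. We determine the
minimax rate jointly in $d$ and $T$, for every $\beta>0$ and over the whole
range of orders for which consistent estimation is possible. No regularity in
frequency is assumed. Under a standard moment bound on spectral estimates, the
rate is $(d/T)^{\beta/(2\beta+1)}+d\,T^{-\min(1,\beta)}$. If the empirical
covariances are only controlled lag by lag, as in the original result, this
rate persists for well conditioned spectra but fails in general. We then
express the minimax rate through an extremal problem of Steklov type for
orthogonal polynomials. One explicit estimator attains both rates.
\end{abstract}

\maketitle

\section{Introduction}

Forecasting a slowly changing time series by autoregression requires choosing
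an order $d$ and an estimation window. A larger order improves the best linear
predictor. It also calls for a longer window, over which the series is further
from being stationary. Local stationarity \cite{D96}, in which the covariance
structure evolves on a time scale $T$, allows one to quantify this trade-off.

The case of a fixed order is well understood. The local Yule--Walker estimator
was analyzed in \cite{DG}. For time varying autoregressive (TVAR) processes
with H\"older index $\beta$, the lower bound $T^{-\beta/(2\beta+1)}$ was proved
in \cite{MPR}, and attained there for $\beta\le2$. Roueff and S\'anchez-P\'erez
\cite[Theorem~3.4 and Corollary~3.6]{RS} reached this rate for all $\beta>0$ in
the much larger class of weakly locally stationary processes. Their proof gives
constants that grow exponentially with $d$. For slowly diverging orders, Kley,
Preu{\ss} and Fryzlewicz \cite{KPF} proved the strong consistency of the local
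Yule--Walker estimator. Ding and Zhou \cite{DZ,DZ2} obtained rates for sieve
estimators under polynomial decay of the dependence. To our knowledge, the
optimal dependence of the risk on $d$ has not been identified, nor has the
largest order that can be estimated.

We answer both questions. First, when spectral estimates fluctuate at their
usual rate, we show that the minimax rate is
\[
(d/T)^{\beta/(2\beta+1)}+d\,T^{-\min(1,\beta)} ,
\]
without logarithmic factors. This covers linear processes and causal Bernoulli
shifts, and four moments suffice for the quadratic risk. Second, we ask whether
this rate holds under the hypotheses of \cite{RS} alone, with constants uniform
in the lag. It does when the ratio between the upper and lower bounds of the
spectral density is below an explicit threshold. It fails when this ratio is
large, and $d/T$ must then essentially be replaced by $d^2/T$. The reason is
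that the prediction polynomial of a density bounded above and below can have
high peaks, as is known from work on Steklov's problem \cite{ADT,Den}. We
express the minimax risk in terms of these peaks. The expression is sharp up to
constants in a class that constrains only nonnegative lags, and up to a factor
$\log(2d)$ in the exact class of \cite{RS}. In all these classes, consistent
estimation is possible if and only if $d=o(T^{\min(1,\beta)})$.

Section~\ref{sec:setting} describes the model and the estimator. The risk
bounds are stated in Section~\ref{sec:main} and applied to prediction in
Section~\ref{sec:appl}. The proofs are in the appendices.

\section{General setting}\label{sec:setting}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for
the Frobenius norm, and $\|Y\|_{L^q}=(\E\|Y\|^q)^{1/q}$. Functions of the
frequency $\lambda$ are $2\pi$-periodic, and $z=e^{\rmi\lambda}$. For such
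functions, $\int$ and $\|\cdot\|_p$ refer to the measure $\rmd\lambda/2\pi$ on a
period. Vectors of $\C^{n+1}$ are identified with polynomials in $z$ of degree
at most $n$. The Toeplitz matrix $\cT_n(h)$ is defined on this space by
$\langle\cT_n(h)a,a'\rangle=\int h\,a\,\overline{a'}$, so that
$\|\cT_n(h)\|\le\|h\|_\infty$. Finally, $\Pi h$ is the vector of the Fourier
coefficients of $h$ of indices $1,\dots,d$.

\subsection{Main definitions}
Fix $\beta>0$, $T_0\ge1$ and $0<f_-<f_+\le R$, and set
\[
b=\min(1,\beta),\quad \varrho=\frac{\beta}{2\beta+1},\quad
r=\lceil\beta\rceil-1,\quad m=2\pi f_-,\quad L=2\pi f_+ .
\]
As in \cite{RS}, the H\"older norm is
\[
|\varphi|_\beta=\max_{i\le r}\|\varphi^{(i)}\|_\infty+
\sup_{0<|v-v'|<1}\frac{|\varphi^{(r)}(v)-\varphi^{(r)}(v')|}{|v-v'|^{\beta-r}} .
\]
Let $(X_{s,T})_{s\in\Z,T\ge T_0}$ be a centred real array with covariances
$\gamma^*(s,T,\ell)=\E[X_{s,T}X_{s-\ell,T}]$.
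\begin{itemize}
\item[(M)] There is a local spectral density $f(v,\lambda)\in[f_-,f_+]$, even
in $\lambda$, with $|f(\cdot,\lambda)|_\beta\le R$ for all $\lambda$. Its
covariances
$\gamma(v,\ell)=\int_{-\pi}^{\pi}e^{\rmi\ell\lambda}f(v,\lambda)\,\rmd\lambda$
satisfy, for all $s\in\Z$, $T\ge T_0$ and $\ell\ge0$,
\begin{equation}\label{eq:M}
|\gamma^*(s,T,\ell)-\gamma(s/T,\ell)|\le R\,T^{-b}.
\end{equation}
\item[(M$^\pm$)] The same holds, with \eqref{eq:M} for all $\ell\in\Z$.
\end{itemize}
Assumption (M-1) of \cite{RS} is (M$^\pm$) with $f_+=R$. Assumption (M) is
weaker: imposing \eqref{eq:M} at negative lags forces the covariances at large
lags to vary more slowly in time, see \eqref{eq:lagwise}.

\subsection{Statement of the problem}
Let $\Sigma$ be a real positive definite matrix indexed by $\{0,\dots,d\}$. Put
$\Gamma=(\Sigma_{il})_{i,l\ge1}$, $\bm\gamma=(\Sigma_{i0})_{i\ge1}$ and
$\bt(\Sigma)=\Gamma^{-1}\bm\gamma$. Fix $t\in\Z$, and let $u=t/T$ and
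$g_v=2\pi f(v,\cdot)$. Let $\Sigma^*$ be the covariance matrix of
$(X_{t,T},\dots,X_{t-d,T})$. The coefficients of the best linear predictor of
order $d$, and their local approximation, are
\[
\bt^*_{t,T}=\bt(\Sigma^*),\qquad \bt_u=\bt(\cT_d(g_u)).
\]
We assume throughout that $T\ge T_0$ and
\begin{equation}\label{eq:range}
1\le d\le \frac{f_-}{5R}\,T^{b}.
\end{equation}
Then $\Sigma^*$ is invertible by Lemma~\ref{lem:YW}. Beyond this range the
minimax risk is bounded away from zero, see Appendix~\ref{app:approx}.

Fix $q\ge2$. For a list $\mathsf A$ of assumptions, define
\[
\cR(\mathsf A)=\inf_{\check\bt}\ \sup\ \|\check\bt-\bt^*_{t,T}\|_{L^q}.
\]
The supremum is over the arrays satisfying $\mathsf A$. The infimum is over all
measurable functions of the entire row $(X_{s,T})_{s\in\Z}$.

\subsection{Bandwise Yule--Walker estimate}\label{sec:est}
The estimator combines three known devices: Romberg extrapolation
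\cite{MPR,RS}, applied here to the covariances, Lepski's comparison rule
\cite{Lep}, and eigenvalue clipping (see \cite{MP}). We apply the last two
separately in each frequency band. A large error in one band then does not
spread to the others.

Define $K=\lfloor\log_2(T/d)\rfloor$ and, for $x>0$ and integers $k\ge0$,
\[
\eps(x)=\min\Big(1,\frac{d}{xT}\Big)^{\varrho},\qquad
\eps_k=\eps(2^{-k}),\qquad M_k=\lceil 2^kd/\eps_k^2\rceil .
\]
We call $k$ a level. The windows $M_k\ge d$ grow geometrically, up to rounding,
and $\eps_{k+1}\le\sqrt2\,\eps_k$. For $k\le K$ we have
$\eps_k=2^{k\varrho}(d/T)^\varrho$ and $M_k=\lceil T\eps_k^{1/\beta}\rceil$.
Also $\eps_K\ge2^{-1/2}$.

\emph{Step 1: bias reduction.} For $M\ge1$ and $0\le n\le r$, let
$I_n=\Z\cap[(n+2)M,(n+3)M)$. Let $\omega_0,\dots,\omega_r$ solve
\begin{equation}\label{eq:omega}
\sum_{n=0}^r\frac{\omega_n}{M}\sum_{s\in I_n}(s/M)^i=\bm1\{i=0\},
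\qquad 0\le i\le r .
\end{equation}
By the binomial formula, the matrix of this system is the product of a
unitriangular matrix with entries bounded uniformly in $M$ and the Vandermonde
matrix $((n+2)^i)$. Hence $\Omega=\sup_M\sum_n|\omega_n|$ is finite. With
$M=M_k$, put
\[
\widehat g_k=\sum_{|\ell|\le3d}z^\ell\sum_{n=0}^r\frac{\omega_n}{M}
\sum_{s\in I_n}X_{t-s,T}X_{t-s-|\ell|,T}.
\]

\emph{Step 2: frequency bands.} For $j\in\Z/2d\Z$, let $\lambda_j=\pi j/d$ and
$D_j(\lambda)=d^{-1}\sum_{n=0}^{d-1}e^{\rmi n(\lambda-\lambda_j)}$. The sum of
these $2d$ translates of a trigonometric polynomial of degree less than $2d$ is
constant. Therefore
\begin{equation}\label{eq:D}
|D_j|\le1,\qquad \int|D_j|^2=\frac1d,\qquad \sum_j|D_j|^2=2,\qquad
\sum_j|D_j|^4=c_d ,
\end{equation}
where the constant $c_d$ is at least $|D_0(0)|^4=1$. Set
$U_{j,k}=\cT_{2d}\big(|D_j|^2(\widehat g_k-m)\big)$.

\emph{Step 3: selection and recombination.} Let
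$C_0=4\pi R\,\Omega(2r+6)^\beta$ and $\tau_k=(C_0+8)(\eps_k+dT^{-b})$. Let
$\widehat k_j$ be the smallest $k\in\{0,\dots,K\}$ such that
\[
\|U_{j,k}-U_{j,l}\|\le2\tau_l\qquad\text{for all } k\le l\le K .
\]
Obtain $\widehat A_j$ from $U_{j,\widehat k_j}$ by moving each eigenvalue to
the nearest point of $[0,L]$. Let $Q_j:\C^{d+1}\to\C^{2d+1}$ be the
multiplication by $D_j$. The estimator is
\begin{equation}\label{eq:est}
\widehat\bt=\bt(\widehat\Sigma),\qquad
\widehat\Sigma=mI+c_d^{-1}\sum_jQ_j^*\widehat A_jQ_j .
\end{equation}
The terms $j$ and $-j$ are complex conjugate, so $\widehat\Sigma$ is real, and
$\widehat\Sigma\succeq mI$. The estimator uses $\beta,R,f_-,f_+$ and
observations up to time $t-2d$.

\section{Main results in the general framework}\label{sec:main}

\subsection{Additional notation and assumptions}
Let $Y_{s,\ell}=X_{s,T}X_{s-\ell,T}-\gamma^*(s,T,\ell)$. We use one of two
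assumptions, in which $I$ is an arbitrary finite interval of $\Z$.
\begin{itemize}
\item[(C)] For $0\le\ell\le3d$,\quad
$\big\|\sum_{s\in I}Y_{s,\ell}\big\|_{L^q}\le B\sqrt{|I|+\ell}$.
\item[(S)] For all $\lambda$,\quad
$\big\|\sum_{s\in I}\sum_{|\ell|\le3d}Y_{s,|\ell|}\,e^{\rmi\ell\lambda}
\big\|_{L^q}\le B\sqrt{d\,|I|}$.
\end{itemize}
Assumption (C) is that of \cite{RS}, with a constant common to the lags
involved, for one moment order and the single taper $\sqrt2\,\bm1_{(1/2,1]}$.
Assumption (S) is the usual bound for a lag window spectral estimate. For fixed
$d$ it follows from (C), with another constant.

Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on
$\beta,R,f_-,f_+,T_0,q,B$, and never on $d$, $t$ or $T$. In all lower bounds we
assume that $B$ exceeds a constant depending only on $q$ and $f_+$.

Let $\cG$ be the set of even measurable functions of $\lambda$ with values in
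$[m,L]$. The prediction polynomial of $g\in\cG$ is
$a_g=1-\sum_{\ell=1}^d\theta_\ell z^\ell$, where $\bt=\bt(\cT_d(g))$. It is the
reversal of the monic orthogonal polynomial of degree $d$ for the weight $g$.
Let $a_g^\sharp$ be the nonincreasing rearrangement of $|a_g|$ on $(0,1]$, and
set
\[
\Psi_g(x)=\Big(\int_0^x a_g^\sharp(y)^2\,
\min\Big(1,\frac{d}{yT}\Big)^{2\varrho}\rmd y\Big)^{1/2},\qquad
\Psi(x)=\sup_{g\in\cG}\Psi_g(x).
\]

\subsection{Bounds of the estimation risk}
Every upper bound below also holds with $\bt_u$ in place of $\bt^*_{t,T}$.

\begin{theorem}\label{thm:S}
Under {\rm(M)} and {\rm(S)}, the estimator \eqref{eq:est} satisfies
\begin{equation}\label{eq:rate}
\|\widehat\bt-\bt^*_{t,T}\|_{L^q}\lesssim
\Big(\frac dT\Big)^{\beta/(2\beta+1)}+\frac{d}{T^{\min(1,\beta)}} .
\end{equation}
The right-hand side is the order of $\cR(\mathrm{M,S})$. The lower bound
already holds over the Gaussian arrays of this class.
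\end{theorem}

For fixed $d$ we recover the rate of \cite[Corollary~3.6]{RS}. For $\beta\ge1$
the rate is $(d/T)^{\beta/(2\beta+1)}$, up to orders proportional to $T$. For
$\beta<1$ the second term takes over at $d=T^{2\beta^2/(\beta+1)}$.

We next give the rate without (S).

\begin{theorem}\label{thm:C}
Under {\rm(M)} and {\rm(C)}, the same estimator satisfies
\[
\|\widehat\bt-\bt^*_{t,T}\|_{L^q}\lesssim\Psi_{g_u}(1)+dT^{-b}.
\]
If $f_+<R$, then $\cR(\mathrm{M,C})\asymp\Psi(1)+dT^{-b}$.
\end{theorem}

Under (M$^\pm$) the integral defining $\Psi$ is truncated. Let
$M_*=(dT)^{2b/(2b+1)}$, and let $x_*$ be the largest $x\in(0,1]$ such that
$x\,\eps(x)^2\le d/M_*$. The next result includes the case $f_+=R$, which is the
model of \cite{RS}.

\begin{theorem}\label{thm:two}
We have
\[
\frac{\Psi(x_*)}{\log(2d)}+dT^{-b}\ \lesssim\ \cR(\mathrm{M^\pm,C})\ \lesssim\
\Psi(x_*)+dT^{-b}.
\]
\end{theorem}

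Note that $x_*=1$ if $\beta\le1/2$, or if $\beta>1$ and
$d\le T^{(2\beta-2)/(4\beta-1)}$. In all cases $x_*\ge1/d$, because
$\eps(1/d)^2\le(d^2/T)^{2b/(2b+1)}\le d^2/M_*$.

Bounds on orthogonal polynomials turn these results into explicit rates.

\begin{corollary}\label{cor:explicit}
Let $\alpha=\frac1\pi\arcsin\frac{f_+-f_-}{f_++f_-}\in(0,\frac12)$. The
constants below may also depend on $\zeta$ and $\eta$.
\begin{itemize}
\item[(i)] Assume {\rm(M)} and {\rm(C)}. If $0<\zeta\le\varrho$ and
$\zeta<\frac12-\alpha$, then
\[
\|\widehat\bt-\bt^*_{t,T}\|_{L^q}\lesssim
\min\big\{(d^2/T)^\varrho,\ (d/T)^\zeta\big\}+dT^{-b}.
\]
In particular, $\widehat\bt$ is consistent whenever $d=o(T^b)$, and
\eqref{eq:rate} holds as soon as
$\frac{f_+-f_-}{f_++f_-}<\sin\frac{\pi}{4\beta+2}$.
\item[(ii)] For each $\eta\in(0,1)$ there is $\kappa$, depending only on $\eta$,
such that $f_+/f_-\ge\kappa$ implies
\[
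\cR(\mathrm{M^\pm,C})\gtrsim d^{-\eta}\min(1,d^2/T)^\varrho,\qquad
\cR(\mathrm{M^\pm,S})\gtrsim d^{-\eta}(d/T)^\varrho .
\]
\end{itemize}
\end{corollary}

By (ii), the bound \eqref{eq:rate} is false in general under the hypotheses of
\cite{RS}. Moreover, the powers of $d$ in $(d^2/T)^\varrho$ under (C), and in
$(d/T)^\varrho$ under (S), are the smallest that are valid for all ratios
$f_+/f_-$, even under (M$^\pm$).

The upper bounds are proved in Appendix~\ref{app:upper} and the lower bounds in
Appendix~\ref{app:lower}.

\begin{remark}
We do not evaluate $\Psi$ in closed form for every ratio $f_+/f_-$, and we do
not know whether the logarithm in Theorem~\ref{thm:two} can be removed.
\end{remark}

\begin{remark}
As in \cite{RS}, time runs over $\Z$. If only $\delta T$ past observations are
available, discard the levels whose windows do not fit. The upper bounds of
Theorems~\ref{thm:S} and~\ref{thm:C} persist, with constants depending on
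$\delta$, since they only require $\eps_k\gtrsim1$ at the last level. If no
level fits, then $d\asymp T$ and the estimator $0$ suffices.
\end{remark}

\section{Application to Bernoulli shifts and TVAR processes}\label{sec:appl}

A time varying causal Bernoulli shift has the form
$X_{s,T}=\varphi_{s,T}(\xi_s,\xi_{s-1},\dots)$ with $(\xi_i)$ i.i.d. A
superscript $(i)$ means that $\xi_i$ is replaced by an independent copy.
Following \cite{Wu}, put
$\delta_n=\sup_{s,T}\|X_{s,T}-X_{s,T}^{(s-n)}\|_{L^{2q}}$. The next statement
rests on known inequalities for quadratic forms \cite{Wh,LW}.

\begin{proposition}\label{prop:ex}
Assumptions {\rm(C)} and {\rm(S)} hold for all $d$, with $B=C_q\Theta^2$ and
$C_q$ depending only on $q$, in each of the following cases.
\begin{itemize}
\item[(i)] $(X_{s,T})_s=\mathsf F\xi$, where $\mathsf F$ is a bounded operator on
$\ell^2(\Z)$, the $\xi_i$ are independent and centred, and
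$\Theta=\|\mathsf F\|\sup_i\|\xi_i\|_{L^{2q}}<\infty$.
\item[(ii)] The array is a centred causal Bernoulli shift, and
$\Theta=\sum_{n\ge0}\delta_n<\infty$.
\end{itemize}
\end{proposition}

Case (i) includes all centred Gaussian sequences with a bounded covariance
operator. The Bernoulli shifts of \cite[Theorem~3.1]{RS}, and in particular the
TVAR processes of \cite[Corollary~4.2]{RS}, satisfy $\sum_nn\delta_n<\infty$.
For these models (S) is thus automatic. The rate also carries over to
prediction on the same trajectory, with no further power of $d$.

\begin{corollary}\label{cor:pred}
Let $q=4$. Consider a causal Bernoulli shift satisfying {\rm(M)} and
$\sum_n\sqrt{n+1}\,\delta_n<\infty$. Let
$\mathbf X=(X_{t-1,T},\dots,X_{t-d,T})^\top$. Then, with a constant that also
depends on this sum,
\[
\big\|\widehat\bt^{\top}\mathbf X-(\bt^*_{t,T})^{\top}\mathbf X\big\|_{L^2}
\lesssim(d/T)^\varrho+dT^{-b}.
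\]
\end{corollary}

For a TVAR process of order at most $d$, the square of the left-hand side is
the excess prediction risk over the conditional expectation. Both results are
proved in Appendix~\ref{app:ex}.

\appendix

\section{Useful lemmas}

\begin{lemma}\label{lem:YW}
\begin{itemize}
\item[(i)] Let $\Sigma_1,\Sigma_2$ be positive definite and
$a_1=(1,-\bt(\Sigma_1))$. Then
$\Gamma_2(\bt(\Sigma_2)-\bt(\Sigma_1))=\Pi(\Sigma_2-\Sigma_1)a_1$. In
particular, for $g,g'\in\cG$,
\begin{equation}\label{eq:pert}
m\|a_{g'}-a_g\|_2\le\|\Pi((g'-g)a_g)\|\le L\|a_{g'}-a_g\|_2 .
\end{equation}
\item[(ii)] For $g\in\cG$, $1\le\|a_g\|_2^2\le L/m$ and
$\|a_g\|_\infty^2\le(d+1)L/m$.
\item[(iii)] Under {\rm(M)}, $\frac m2I\preceq\Sigma^*\preceq2LI$ and
$\|\bt^*_{t,T}-\bt_u\|\lesssim dT^{-b}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that $\Pi\Sigma_1a_1=0$ and
$\Pi\Sigma_2a_1=\bm\gamma_2-\Gamma_2\bt(\Sigma_1)$. For (ii), the optimality of
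the predictor gives $m\|a_g\|_2^2\le\int g|a_g|^2\le\int g\le L$, and the last
bound follows by Cauchy--Schwarz.

For (iii), compare $\Sigma^*$ with the matrix of entries
$\gamma(u-\min(i,l)/T,i-l)$. By \eqref{eq:M} they differ by at most
$(d+1)RT^{-b}$ in norm. The latter matrix equals
\[
\cT_d(g_u)+\sum_{n=1}^dP_n\,\cT_d(g_{u-n/T}-g_{u-(n-1)/T})\,P_n ,
\]
where $P_n$ projects on the coordinates $i\ge n$. Each summand has norm at most
$2\pi RT^{-b}$. Thus $\|\Sigma^*-\cT_d(g_u)\|\le(2+2\pi)RdT^{-b}\le m/2$ by
\eqref{eq:range}. Now apply (i) and (ii).
\end{proof}

Given $g\in\cG$, we write $a=a_g$ and
$\mu(x)=\int_0^{\min(x,1)}a^\sharp(y)^2\,\rmd y$.

\begin{lemma}\label{lem:rearr}
\begin{itemize}
\item[(i)] If $0\le H\le A$ and $\int H\le Axy$, where $x,y\ge0$, then
$\int|a|^2H\le A(1+y)\mu(x)$.
\item[(ii)] For $l\ge0$,
$\sum_{k=l}^{\max(l,K)}\eps_k^2\,\mu(2^{-k})\lesssim\Psi_g(2^{-l})^2$.
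\item[(iii)] $\int_0^x\eps(y)^2\,\rmd y\le(2\beta+1)\,x\,\eps(x)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the integral is largest when $H$ equals $A$ where $|a|$ is largest. It
is thus at most $A\mu(xy)$, and $\mu$ is nondecreasing and concave with
$\mu(0)=0$. The sum in (ii) is the integral over $(0,2^{-l}]$ of
$a^\sharp(y)^2$ times a geometric sum whose terms are at most $\eps(y)^2$. For
(iii), integrate $\eps(y)^2\le\eps(x)^2(x/y)^{2\varrho}$.
\end{proof}

Nazarov proved that $\|a_g\|_p$ is bounded for some $p>2$ depending on $L/m$,
see \cite[Theorem~2.1]{Den}. We use a version with an explicit exponent. It
relies on the theorem of Hollenbeck and Verbitsky \cite{HV}: for $1<p<\infty$,
the projections $P_+$ and $P_-$ on the nonnegative and on the nonpositive
frequencies have norm $1/\sin(\pi/p)$ in $L^p$.

\begin{lemma}\label{lem:Lp}
If $\alpha<1/p\le1/2$, then $\|a_g\|_p\le\sqrt{L/m}/(1-\rho)$ for all $g\in\cG$
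and all $d$, where $\rho=\sin(\pi\alpha)/\sin(\pi/p)<1$.
\end{lemma}

\begin{proof}
Write $g=|O|^2$, with $O$ and $1/O$ bounded and analytic in the disc. Since
$\Pi(ga)=0$, we have $ga=\overline OV+z^{d+1}OW$, where $V=P_-V$ and $W=P_+W$
belong to $L^p$. Divide by $\overline O$ and apply $P_-$. Then divide instead by
$z^{d+1}O$ and apply $P_+$. With $S=O/\overline O$, this gives
\[
V=O(0)-P_-(z^{d+1}SW),\qquad W=-P_+(z^{-d-1}\overline SV).
\]
Both identities persist if $S$ is replaced by $S-2O^2/(m+L)$. This function has
modulus $|1-2g/(m+L)|\le\sin(\pi\alpha)$. Hence
$\|V\|_p+\|W\|_p\le\sqrt L+\rho(\|V\|_p+\|W\|_p)$. Finally
$\sqrt m\,|a|\le|V|+|W|$.
\end{proof}

The next lemma is a form of Denisov's theorem \cite[Theorem~3.1]{Den}. We need
the weight to be even, so we give a proof. It is a variant of the construction
in \cite{ADT,Den}.

\begin{lemma}\label{lem:peak}
For each $\vartheta\in(0,1/2)$ there are $\kappa,c>0$ such that, if
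$L/m\ge\kappa$, then $\sup_{g\in\cG}\|a_g\|_\infty\ge c\,d^{\vartheta}$ for all
$d\ge1$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/2]$ with $\psi=\pi\vartheta+2\arcsin\delta<\pi/2$. Choose
$A\ge1$ with $\max(A^{-\vartheta},2A^{\vartheta-1})\le\delta$. Since
$\|a_g\|_\infty\ge1$, we may assume $d>A$. Put $\rho=1-A/d$. Let $P$ and $Q$ be
the Taylor polynomials of degree $d-1$ of $(1-\rho z)^{\vartheta}$ and
$(1-\rho z)^{-\vartheta}$.

The coefficients of $(1-z)^\vartheta$ of index at least $d$ have absolute sum
$\prod_{j=1}^{d-1}(1-\vartheta/j)\le d^{-\vartheta}$. Those of
$(1-z)^{-\vartheta}$ are positive and decreasing, and the $d$-th is
$\frac\vartheta d\prod_{j=1}^{d-1}(1+\vartheta/j)\le d^{\vartheta-1}$. By
summation by parts, the remainder for $Q$ is at most
$2d^{\vartheta-1}/|1-\rho z|$. On the closed unit disc $|1-\rho z|\ge A/d$, so
both relative errors are at most $\delta$. On this disc, with $F=Q/P$, we thus
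have
\[
1/4\le|PQ|\le9/4,\qquad|\arg F|\le\psi,\qquad Q(1)\ge\tfrac12(d/A)^\vartheta .
\]

Define real polynomials by $S=Q+z^dQ(1/z)$ and $V=P-z^dP(1/z)$, and let
$E=S+FV$. On the circle,
\[
\Big|\frac{E}{2Q}-1\Big|=\frac{|P\overline Q-Q\overline P|}{2|PQ|}
\le\sin\psi<1 .
\]
By the maximum principle, $E$ has no zero in the closed disc. The even function
$w=\re F/|E|^2$ is comparable to $1/|PQ|$. It therefore lies between two
positive constants depending only on $\vartheta$. A multiple $g$ of $w$ then
belongs to $\cG$ when $L/m$ is large enough.

On the circle $z^d\overline E=S-\overline FV$, which yields
\[
2w\,(S+V)=\frac{1+\overline F}{\overline E}+z^d\,\frac{F-1}{E}.
\]
The first term has only nonpositive frequencies. The second has only
frequencies above $d$, because $F(0)=1$. Hence $\Pi(g(S+V))=0$. Since
$S(0)=V(0)=1$, we get $a_g=(S+V)/2$, whose value at $z=1$ is $Q(1)$.
\end{proof}

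\section{Upper bounds of the estimation risk}\label{app:upper}

Let $g=g_u$ and $a=a_g$. By Lemma~\ref{lem:YW}(iii), it suffices to bound
$\widehat\bt-\bt_u$.

\subsection{A pathwise bound}
Set
\[
A_j=\cT_{2d}(|D_j|^2(g-m)),\qquad N_j=\|\widehat A_j-A_j\|,\qquad
\nu_j=\|D_ja\|_2^2 .
\]
By \eqref{eq:D}, we have $0\preceq A_j\preceq LI$, $\sum_j\nu_j\le2L/m$ and
$\cT_d(g)=mI+c_d^{-1}\sum_jQ_j^*A_jQ_j$. For $y\in\C^{d+1}$, it follows that
\[
|\langle(\widehat\Sigma-\cT_d(g))a,y\rangle|
\le\sum_jN_j\|D_ja\|_2\|D_jy\|_2\le\Big(2\sum_j\nu_jN_j^2\Big)^{1/2}\|y\|.
\]
Since $\widehat\Sigma\succeq mI$, Lemma~\ref{lem:YW}(i) gives
\begin{equation}\label{eq:key}
\|\widehat\bt-\bt_u\|^2\le 2m^{-2}\sum_j\nu_jN_j^2 .
\end{equation}

We now bound $N_j$. Let $k\le K$. The Taylor expansion of order $r$ of
$f(u-x,\lambda)$ at $x=0$ has remainder at most $2R|x|^\beta$. By
\eqref{eq:omega} and \eqref{eq:M}, $\E\widehat g_k-g$ therefore has the same
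Fourier coefficients of indices $|\ell|\le3d$ as a function bounded by
\[
4\pi R\,\Omega\big((r+3)M_k/T\big)^\beta+(6d+1)R\,\Omega\,T^{-b}
\le C_0(\eps_k+dT^{-b}).
\]
Only these coefficients enter $U_{j,k}-A_j$.

For a trigonometric polynomial $e$ of degree at most $3d$, put
$[e]_j=d\int|D_j|^2|e|$. This is the mean of $|e|$ under a probability density.
The function $|D_j|^2e$ has fewer than $8d$ nonzero Fourier coefficients, each
at most $[e]_j/d$. Hence $\|\cT_{2d}(|D_j|^2e)\|\le8[e]_j$. With
$e_k=\widehat g_k-\E\widehat g_k$, we conclude that
\[
[e_k]_j\le\eps_k\quad\Longrightarrow\quad\|U_{j,k}-A_j\|\le\tau_k .
\]

Fix $j$, and call the level $k\le K$ \emph{bad} if $[e_k]_j>\eps_k$. Let
$k^\circ$ be one plus the largest bad level, or $0$ if there is none. If
$k^\circ\le K$, then $k^\circ$ passes the test of Step~3. So
$\widehat k_j\le k^\circ$ and
$\|U_{j,\widehat k_j}-A_j\|\le3\tau_{k^\circ}$. Clipping at most doubles this
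error, since the spectrum of $A_j$ lies in $[0,L]$. If $k^\circ=K+1$, we use
$N_j\le L\lesssim\eps_K$. In all cases,
\begin{equation}\label{eq:N}
N_j^2\lesssim d^2T^{-2b}+\eps_0^2+\sum_{k=0}^K\eps_k^2\,\bm1\{[e_k]_j>\eps_k\}.
\end{equation}

\subsection{The upper bound in Theorem~\ref{thm:S}}
By (S) and Minkowski's inequality,
\[
\|[e_k]_j\|_{L^q}\le\Omega B\sqrt{d/M_k}\le\Omega B\,2^{-k/2}\eps_k .
\]
By Markov's inequality, the indicator in \eqref{eq:N} has $L^{q/2}$ norm
$\lesssim2^{-k}$. Since $2\varrho<1$, we have
$\sum_k2^{-k}\eps_k^2\lesssim\eps_0^2$. Hence
$\|N_j^2\|_{L^{q/2}}\lesssim d^2T^{-2b}+\eps_0^2$, and \eqref{eq:key} gives
\eqref{eq:rate}.

\subsection{The upper bound in Theorem~\ref{thm:C}}
By (C), Parseval's identity and $M_k\ge d$, the polynomial $e=e_k$ satisfies
\begin{equation}\label{eq:e2}
\big\|\,\|e\|_2^2\,\big\|_{L^{q/2}}\lesssim2^{-k}\eps_k^2 .
\end{equation}
Consider any random $e$ with this property, and let
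$H=\sum_j\min(1,[e]_j/\eps_k)^2|D_j|^2$. Then $H\le2$. Jensen's inequality and
\eqref{eq:D} give $\int H\le2\|e\|_2^2/\eps_k^2$. Apply
Lemma~\ref{lem:rearr}(i) with $x=2^{-k}$ and $y=2^k\|e\|_2^2/\eps_k^2$. We
obtain
\begin{equation}\label{eq:level}
\Big\|\sum_j\nu_j\min(\eps_k,[e]_j)^2\Big\|_{L^{q/2}}
\lesssim\eps_k^2\,\mu(2^{-k}).
\end{equation}
Now combine \eqref{eq:key}, \eqref{eq:N} and \eqref{eq:level} with
Lemma~\ref{lem:rearr}(ii) and $\eps_0\le\Psi_g(1)$.

\subsection{The upper bound in Theorem~\ref{thm:two}}
By the previous proof we may assume $x_*<1$, so that $x_*\eps(x_*)^2=d/M_*$. Let
$k_*=\lfloor\log_2(1/x_*)\rfloor$. We first show that (M$^\pm$) implies
\begin{equation}\label{eq:lagwise}
|\gamma(v,\ell)-\gamma(v-h,\ell)|\lesssim\big(h/(\ell+1)\big)^b,
\qquad h>0,\ \ell\ge0 .
\end{equation}
This is clear if $\ell=0$ or $h>\ell/T_0$. Otherwise let
$n=\lceil\ell/h\rceil\ge T_0$. Apply \eqref{eq:M} to both sides of
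$\gamma^*(s,n,\ell)=\gamma^*(s-\ell,n,-\ell)$, with $s=\lfloor nv\rfloor$. By
H\"older continuity,
$|\gamma(v,\ell)-\gamma(v-\ell/n,\ell)|\lesssim n^{-b}\le(h/\ell)^b$. The
remaining gap $h-\ell/n$ lies in $[0,h/2]$. Iterating and summing a geometric
series proves \eqref{eq:lagwise}.

For $0\le\ell\le3d$, let $n_\ell=\lceil((\ell+1)T)^{2b/(2b+1)}\rceil$. By
\eqref{eq:range}, $\ell\le n_\ell\le2T^{2b}$. Define
\[
\widetilde\gamma(\ell)=\frac1{n_\ell}\sum_{s=1}^{n_\ell}
X_{t-s,T}X_{t-s-\ell,T},\qquad
\widetilde g=\sum_{|\ell|\le3d}\widetilde\gamma(|\ell|)z^\ell .
\]
By (C), \eqref{eq:M} and \eqref{eq:lagwise}, we have
$\|\widetilde\gamma(\ell)-\gamma(u,\ell)\|_{L^q}\lesssim n_\ell^{-1/2}$.
Moreover $\sum_\ell1/n_\ell\lesssim d/M_*\le2^{-k_*}\eps_{k_*}^2$, because
$x\,\eps(x)^2$ increases with $x$. Thus
$\widetilde e=\widetilde g-\sum_{|\ell|\le3d}\gamma(u,\ell)z^\ell$ satisfies
\eqref{eq:e2} with $k=k_*$. Put
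$\widetilde U_j=\cT_{2d}(|D_j|^2(\widetilde g-m))$, so that
$\|\widetilde U_j-A_j\|\le8[\widetilde e\,]_j$.

We modify Step~3 as follows. Select $U_j$ among the levels $k_*,\dots,K$ only,
with $U_j=0$ if $k_*>K$. Replace $U_j$ by $\widetilde U_j$ if
$\|\widetilde U_j-U_j\|\le6\tau_{k_*}$. Then clip and recombine as before.

Suppose that no level $k\ge k_*$ is bad for $j$. Before the replacement,
$\|U_j-A_j\|\le3\tau_{k_*}$; this also holds if $k_*>K$, since then
$\tau_{k_*}\ge L$. Whether or not the replacement occurs, the resulting error is
therefore at most $\min(9\tau_{k_*},\|\widetilde U_j-A_j\|)$. For the other
bands, the replacement adds at most $6\tau_{k_*}$ to the error. So \eqref{eq:N}
becomes
\[
N_j^2\lesssim d^2T^{-2b}+\min(\eps_{k_*},[\widetilde e\,]_j)^2
+\sum_{k=k_*}^K\eps_k^2\,\bm1\{[e_k]_j>\eps_k\}.
\]
We conclude by \eqref{eq:key}, \eqref{eq:level}, Lemma~\ref{lem:rearr}(ii) and
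$\Psi_g(2^{-k_*})^2\le2\Psi_g(x_*)^2$.

\subsection{Proof of Corollary~\ref{cor:explicit}(i)}
Split the integral defining $\Psi_g(1)$ at $1/d$. Lemmas~\ref{lem:YW}(ii)
and~\ref{lem:rearr}(iii) give $\Psi_g(1)\lesssim\eps(1/d)\le(d^2/T)^\varrho$.
Next choose $p$ with $\alpha<1/p<1/2-\zeta$. Lemma~\ref{lem:Lp} gives
$a^\sharp(y)\le\|a\|_p\,y^{-1/p}\lesssim y^{-1/p}$. Also
$\eps(y)\le(d/(yT))^\zeta$. Since $2/p+2\zeta<1$, we get
$\Psi_g(1)\lesssim(d/T)^\zeta$. The choice $\zeta=\varrho$ is allowed exactly
when $\alpha<1/(4\beta+2)$.

\section{Lower bounds of the estimation risk}\label{app:lower}

It suffices to bound the $L^2$ risk from below. Throughout this appendix, $c>0$
is a sufficiently small constant. Implied constants do not depend on $c$, which
is fixed at the end of each argument. We put $m_1=(m+L)/2$.

Our Gaussian sequences are centred and have covariance operators between
$\frac m2I$ and $2LI$. By Proposition~\ref{prop:ex}(i), they satisfy (C) and (S)
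with a constant depending only on $q$ and $L$. Two such laws, with covariances
$\mathsf C$ and $\mathsf C'$, satisfy
\begin{equation}\label{eq:TV}
\mathrm{TV}\lesssim\|\mathsf C-\mathsf C'\|_F .
\end{equation}
Indeed, on a finite set of coordinates the Kullback divergence is
$\frac12\sum_i(y_i-\log(1+y_i))$, where the $y_i$ are the eigenvalues of
$\mathsf C^{-1/2}(\mathsf C'-\mathsf C)\mathsf C^{-1/2}$. Since
$1+y_i\ge m/(4L)$, this is $\lesssim\|\mathsf C-\mathsf C'\|_F^2$. Apply
Pinsker's inequality and let the set increase to $\Z$.

We use the two-point bound and Assouad's lemma \cite[Chapter~2]{Tsy} in the
following form. Let laws be indexed by $\sigma\in\{\pm1\}^J$, with neighbours at
total variation distance at most $1/2$. If the vectors $\mathbf y_j$ are
orthogonal, then every estimator of $\sum_j\sigma_j\mathbf y_j$ has maximal mean
squared error at least $\frac14\sum_j\|\mathbf y_j\|^2$.

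\subsection{The approximation term}\label{app:approx}
The Rudin--Shapiro signs \cite{Ru} provide $\mathbf w\in\{\pm d^{-1/2}\}^d$ with
$\|\sum_\ell w_\ell z^\ell\|_\infty\le5$. Consider the stationary Gaussian array
with $2\pi f=m_1+2c\re\sum_{\ell=1}^dw_\ell z^\ell\in\cG$. Its prediction vector
is $\bt=c\,\Gamma^{-1}\mathbf w$, so $\mathbf w^\top\bt\ge c/L$.

Form a second Gaussian array by changing only the covariance matrix $\Gamma$ of
$(X_{t-1,T},\dots,X_{t-d,T})$. Replace it by
$\Gamma+\delta\mathbf w\mathbf w^\top$, where $\delta=c\min(1,dT^{-b})$. Each
covariance changes by at most $cT^{-b}$, so both arrays satisfy (M$^\pm$). By
\eqref{eq:TV}, the laws of their rows $T$ are at distance at most $1/2$. Their
prediction vectors differ by
\[
\delta\,(\mathbf w^\top\bt)\,
(\Gamma+\delta\mathbf w\mathbf w^\top)^{-1}\mathbf w ,
\]
whose norm is at least $c\delta/(2L^2)$. All our minimax risks are thus at least
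of order $\min(1,dT^{-b})$, for every $d\ge1$.

In view of this and Lemma~\ref{lem:YW}(iii), it suffices to prove the remaining
lower bounds for the target $\bt_u$.

\subsection{Localized perturbations}
For $d\ge3$ and $0\le j\le d$, let
\[
p_j=\frac1d\sum_{\ell=1}^d\sin^2(\pi\ell/d)\cos(\ell\lambda_j)\,z^\ell,
\qquad h_j=2\re p_j .
\]

\begin{lemma}\label{lem:bump}
\begin{itemize}
\item[(i)] $\sum_j|p_j|\le C_1$ and $\int|p_j|\le C_1/d$, for an absolute
constant $C_1$.
\item[(ii)] $\|\Pi(h_ja)\|^2\ge|a(\lambda_j)|^2/(64d)$ for every real polynomial
$a$ of degree at most $d$, viewed as a function of $\lambda$.
\item[(iii)] $p_j$ and $p_{j'}$ are orthogonal if $|j-j'|\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients of $p_0$, extended by zero, are at most $1/d$ and have second
differences $O(d^{-3})$. Hence $|p_0(\lambda)|\le C(1+d|\lambda|)^{-2}$ on
$[-\pi,\pi]$. Since
$2p_j(\lambda)=p_0(\lambda-\lambda_j)+p_0(\lambda+\lambda_j)$, (i) follows.

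For $|\ell|\le d$, the $\ell$-th Fourier coefficient of $h_j$ is
$d^{-1}\sum_nw_ne^{\rmi\ell\lambda_n}$. Here $w$ is the measure on $\Z/2d\Z$
with mass $1/4$ at each of $\pm j$ and mass $-1/8$ at each of $\pm j\pm2$,
counted with multiplicity. As $d\ge3$, at most one of the last four points
equals $j$, so $w_j\ge1/8$. We have
\[
\Pi(h_ja)=\frac1d\sum_nw_n\,\overline{a(\lambda_n)}\,
(e^{\rmi\ell\lambda_n})_{1\le\ell\le d}.
\]
All the indices $n$ involved have the parity of $j$. The corresponding vectors
are therefore orthogonal, of norm $\sqrt d$. This gives (ii).

The inner product in (iii) is
$\frac1{2d^2}\sum_{\ell\in\Z/2d\Z}\sin^4(\pi\ell/d)\cos(\ell\lambda_j)
\cos(\ell\lambda_{j'})$. It vanishes because $5\le|j\pm j'|\le2d-5$.
\end{proof}

Fix a smooth function $\chi$ with values in $[0,1]$, supported in
$[-\frac12,\frac12]$, with $\chi(0)=1$. Put
$\chi_k(v)=c\,\eps_k\,\chi((v-u)T/M_k)$. Since
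$\eps_k\le\min(1,M_k/T)^\beta$, we have $|\chi_k|_\beta\le C_2c$, where $C_2$
depends only on $\beta$.

Take $g^\circ\in\cG$, a set $J\subset\{0,\dots,d\}$, and levels $k(j)$, $j\in J$,
which are either all equal or all at most $K$. For $x\in[-2,2]^J$, define
\[
g^x(v,\lambda)=g^\circ(\lambda)+\sum_{j\in J}x_j\,\chi_{k(j)}(v)\,h_j(\lambda),
\qquad \gamma^x(v,\ell)=\int z^\ell g^x(v,\cdot).
\]
Let $\mathbb G_x$ be the Gaussian array with
$\gamma^*(s,n,\ell)=\gamma^x(s/n,\ell)$ for all $s$, $n\ge T_0$ and $\ell\ge0$.
To see that it exists, let $\mathcal L(h)$ be the convolution on $\ell^2(\Z)$
with the Fourier coefficients of $h$. The prescribed covariance of row $n$ is
$\mathcal L(g^\circ)+G+G^*$, where
\[
G=\sum_k\operatorname{diag}\big(\chi_k(s/n)\big)_{s\in\Z}\
\mathcal L\Big(\sum_{j:\,k(j)=k}x_jp_j\Big).
\]
Summing over the levels in use, $\|G\|\le2C_1c\sum_k\eps_k\lesssim c$. So this
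operator lies between $\frac m2I$ and $2LI$.

Condition \eqref{eq:M} holds for $\ell\ge0$ by construction. It holds for
negative lags as soon as
\begin{equation}\label{eq:neg}
|\gamma^x(v+\ell/n,\ell)-\gamma^x(v,\ell)|\le Rn^{-b}
\qquad\text{for all }v,\ n\ge T_0,\ 1\le\ell\le d .
\end{equation}
This is the case when $|J|=1$, since the left-hand side is then
$\lesssim cd^{-1}(d/n)^b$.

\subsection{The lower bound in Theorem~\ref{thm:S}}
Take $g^\circ=m_1$ and $k(j)=0$, and let $J$ be the set of multiples of $5$ in
$\{0,\dots,d\}$. If $d\le2$, take $J=\{0\}$ and $p_0=z/d$. The $p_j$, $j\in J$,
are orthogonal, and $1/(64d)\le\|p_j\|_2^2\le1/d$ by Lemma~\ref{lem:bump}(ii)
with $a=1$.

The arrays $\mathbb G_\sigma$, $\sigma\in\{\pm1\}^J$, satisfy (M). Changing
$\sigma_j$ changes the covariance of row $T$ by a matrix of squared Frobenius
norm
\[
8\|p_j\|_2^2\sum_s\chi_0(s/T)^2\lesssim c^2\eps_0^2M_0/d\lesssim c^2 .
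\]
By \eqref{eq:TV} and Assouad's lemma, the risk for estimating
$\bm\gamma_u=c\,\eps_0\sum_j\sigma_j\Pi p_j$ is $\gtrsim c\,\eps_0$. On the other
hand, $\|m_1\bt_u-\bm\gamma_u\|=\|(m_1I-\Gamma_u)\bt_u\|\lesssim c^2\eps_0$. For
small $c$, the risk for $\bt_u$ is therefore
$\gtrsim c\,\eps_0=c(d/T)^\varrho$.

If $d\le2$, these arrays satisfy (M$^\pm$), and $\Psi(1)\lesssim\eps_0$. All
the remaining lower bounds follow in that case. We assume $d\ge3$ from now on.

\subsection{Perturbations at the peaks of the prediction polynomial}
Fix $g\in\cG$, and let $a=a_g$ and $\bar k=\lfloor\log_2(d+1)\rfloor$. Order the
indices $0,\dots,d$ by decreasing values of $|a(\lambda_j)|$. For
$k\le\bar k$, let $J_k$ consist of the first $\lfloor2^{-k}(d+1)\rfloor$ of
them, and put $\mu_k=d^{-1}\sum_{j\in J_k}|a(\lambda_j)|^2$. Note that
$|J_{\bar k}|=1$ and
\begin{equation}\label{eq:budget}
\eps_k^2\,|J_k|\,d^{-2}\lesssim1/M_k .
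\end{equation}

\begin{lemma}\label{lem:sample}
We have $\|a\|_\infty^2\le2d\mu_{\bar k}$ and, for $k,l\le\bar k$,
\begin{gather*}
\sum_{j\in J_k}\int|a|^2|p_j|\lesssim\mu_k,\\
\Psi_g(2^{-l})^2\lesssim\sum_{k=l}^{\bar k}\eps_k^2\mu_k,\qquad
\Psi_g(1)^2\lesssim\sum_{k=0}^{\min(K,\bar k)}\eps_k^2\mu_k .
\end{gather*}
\end{lemma}

\begin{proof}
For fixed $\lambda$, the polynomial $a\,D_0(\cdot-\lambda)$ has degree less than
$2d$. The Cauchy--Schwarz inequality and the discrete Parseval identity give
\[
|a(\lambda)|^2\le2d\,\|a\,D_0(\cdot-\lambda)\|_2^2
=\sum_{j\in\Z/2d\Z}|a(\lambda_j)|^2|D_j(\lambda)|^2 .
\]
This proves the first claim. Now integrate over a set of measure $2^{-k}$, and
group the terms $\pm j$. The right-hand side becomes
$\sum_{j=0}^dw_j|a(\lambda_j)|^2$, with $0\le w_j\le2/d$ and
$\sum_jw_j=2^{1-k}\le4|J_k|/d$. Hence $\mu(2^{-k})\le4\mu_k$. The second claim
follows from Lemmas~\ref{lem:rearr}(i) and~\ref{lem:bump}(i).

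The integral of $(a^\sharp\eps)^2$ over $(2^{-k-1},2^{-k}]$ is at most
$8\eps_k^2\mu_k$. Its integral over $(0,2^{-\bar k}]$ is
$\lesssim\eps_{\bar k}^2\mu_{\bar k}$, by the first claim and
Lemma~\ref{lem:rearr}(iii). If $K\le\bar k$, its integral over $(0,2^{-K}]$ is
at most $8\eps_K^2\mu_K$. The last two claims follow.
\end{proof}

We hide a perturbation behind an unobserved random copy of itself. Let
$\sigma,\sigma'$ be independent copies of a symmetric random vector with
finitely many values in $[-1,1]^J$. For each value of $\sigma$, define an array
$\mathbb P_\sigma$ as follows. Its row $T$ is drawn from
$\mathbb G_{\sigma+\sigma'}$, with $\sigma'$ random. Its other rows are those of
$\mathbb G_\sigma$. Since $\E\sigma'=0$, each row has the same covariances as
under $\mathbb G_\sigma$. Under $\mathbb P_\sigma$, the sum
$\sum_{s\in I}Y_{s,\ell}$ is a conditionally centred Gaussian quadratic form
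plus
\[
W_\ell=\sum_{j\in J}\sigma'_j\Big(\int z^\ell h_j\Big)
\sum_{s\in I}\chi_{k(j)}(s/T).
\]
To verify (C) or (S), it is thus enough to bound the contribution of the
$W_\ell$.

Let $H$ be an even function such that $|g^\sigma-g^\circ|\le H\lesssim c$ for
all values of $\sigma$ and $v$. This condition does not depend on the choice of
$g^\circ$. Choose $g^\circ=g+H$ where $g\le m_1$, and $g^\circ=g-H$ elsewhere.
Then
\begin{equation}\label{eq:room}
m+H\le g^\circ\le L-H ,
\end{equation}
so that $g^\sigma(v,\cdot)\in\cG$. Let $\bt^\sigma$ be the corresponding value
of $\bt_u$, and put $\Delta=g^\sigma(u,\cdot)-g^{\sigma'}(u,\cdot)$. By
\eqref{eq:pert}, the prediction polynomial of $g^{\sigma'}(u,\cdot)$ is within
$2\|Ha\|_2/m$ of $a$. A second application of \eqref{eq:pert} gives
\begin{equation}\label{eq:sep}
L\|\bt^\sigma-\bt^{\sigma'}\|\ge
\|\Pi(\Delta a)\|-2m^{-1}\|\Delta\|_\infty\|Ha\|_2 .
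\end{equation}
When $\sigma$ is also random, exchanging $\sigma$ and $\sigma'$ preserves their
joint law with row $T$. By the triangle inequality, every estimator satisfies
\begin{equation}\label{eq:swap}
\max_\sigma\|\check\bt-\bt^\sigma\|_{L^2(\mathbb P_\sigma)}
\ge\tfrac12\|\bt^\sigma-\bt^{\sigma'}\|_{L^2}.
\end{equation}

\subsection{The lower bound in Theorem~\ref{thm:C}}
Let $J=J_0$, and let $k(j)$ be the largest $k\le\min(K,\bar k)$ with $j\in J_k$.
Take $\sigma$ uniform on $\{\pm1\}^J$ and $H=2c\sum_j\eps_{k(j)}|p_j|$. Since
$f_+<R$, we have $|g^\sigma(\cdot,\lambda)|_\beta\le L+2C_1C_2c\le2\pi R$. So (M)
holds. By Khintchine's inequality, \eqref{eq:budget} and the geometric growth
of $M_k$,
\[
\|W_\ell\|_{L^q}^2\lesssim c^2\sum_k\frac{\min(|I|,M_k)^2}{M_k}\lesssim c^2|I| .
\]
So (C) holds.

Put $\Phi^2=\sum_{k\le\min(K,\bar k)}\eps_k^2\mu_k$. Since $\eps_k$ is
geometric in this range,
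$\Phi^2\asymp d^{-1}\sum_j\eps_{k(j)}^2|a(\lambda_j)|^2$.
Lemma~\ref{lem:bump}(ii) gives
\[
\E\|\Pi(\Delta a)\|^2=2c^2\sum_j\eps_{k(j)}^2\|\Pi(h_ja)\|^2\gtrsim c^2\Phi^2 .
\]
Also $\|\Delta\|_\infty\lesssim c$. By Cauchy--Schwarz,
$H^2\le4c^2C_1\sum_j\eps_{k(j)}^2|p_j|$, so Lemma~\ref{lem:sample} gives
$\|Ha\|_2\lesssim c\,\Phi$. For small $c$, \eqref{eq:sep} and \eqref{eq:swap}
show that the risk is $\gtrsim c\,\Phi\gtrsim c\,\Psi_g(1)$. Take the supremum
over $g$.

\subsection{The lower bound in Theorem~\ref{thm:two}}
Let $\Lambda=\log(2d)>1$ and $k_*=\lfloor\log_2(1/x_*)\rfloor$. Since
$x_*\ge1/d$, we have $k_*\le\bar k$. By Lemma~\ref{lem:sample}, some
$k\in[k_*,\bar k]$ satisfies $\eps_k^2\mu_k\gtrsim\Psi_g(x_*)^2/\Lambda$. Since
$2^{-k}\eps_k^2\le2x_*\eps(x_*)^2\le2d/M_*$, we have $M_k\ge M_*/2$. Take
$J=J_k$ and $k(j)=k$.

There are signs $(\iota_j)_{j\in J}$ such that $h=\sum_j\iota_jh_j$ satisfies
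\[
\|\Pi(ha)\|^2\ge\mu_k/128,\qquad
\max_\ell\Big|\int z^\ell h\Big|\le4\sqrt{\Lambda|J_k|}/d .
\]
Indeed, draw the signs independently and uniformly. Then $Z=\|\Pi(ha)\|^2$
satisfies $\E Z\ge\mu_k/64$ and $\E Z^2\le3(\E Z)^2$. By the Paley--Zygmund
inequality, the first property has probability at least $1/12$. By Hoeffding's
inequality, the second fails with probability at most $2d\,e^{-8\Lambda}<1/12$.

Let $\sigma=\pm\Lambda^{-1/2}\iota$ with equal probabilities, and
$H=2C_2c\sum_{j\in J}|p_j|$. By \eqref{eq:room},
\[
|g^\sigma(\cdot,\lambda)|_\beta\le g^\circ(\lambda)+H(\lambda)\le L\le2\pi R .
\]
By \eqref{eq:budget}, the time varying part of $\gamma^\sigma(v,\ell)$ is
$\chi((v-u)T/M_k)$ times a number of modulus $\lesssim cM_k^{-1/2}$. Hence
$|W_\ell|\lesssim cM_k^{-1/2}\min(|I|,M_k)\le c\sqrt{|I|}$, and (C) holds. For
the same reason, the left-hand side of \eqref{eq:neg} is
\[
\lesssim cM_k^{-1/2}\Big(\frac{dT}{nM_k}\Big)^b
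=c\,(M_*/M_k)^{b+1/2}\,n^{-b}\lesssim c\,n^{-b}.
\]
So (M$^\pm$) holds.

With probability $1/2$ we have $\sigma'=-\sigma$, and then
$\Delta=\pm2c\,\eps_k\Lambda^{-1/2}h$. Moreover $\|h\|_\infty\le2C_1$, and
$\|Ha\|_2\lesssim c\sqrt{\mu_k}$ by Lemma~\ref{lem:sample}. By \eqref{eq:sep}
and \eqref{eq:swap}, the risk is
$\gtrsim c\,\eps_k\sqrt{\mu_k/\Lambda}\gtrsim c\,\Psi_g(x_*)/\Lambda$. Take the
supremum over $g$.

\begin{remark}
For all the arrays above, the verification of (C) applies to every row, every
lag and every $q$. It is unchanged if the $Y_{s,\ell}$ are multiplied by bounded
deterministic weights. The lower bounds therefore also hold when (C) is imposed
for tapered covariances and all moments, as in \cite{RS}.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:explicit}(ii)}
Use Lemma~\ref{lem:peak} to choose $g$ with
$\|a\|_\infty\gtrsim d^{(1-\eta)/2}$. By Bernstein's inequality,
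$|a|\ge\|a\|_\infty/2$ on an arc of length $1/d$. Hence
\[
\Psi(x_*)\ge\Psi_g(1/d)\gtrsim d^{-\eta/2}\eps(1/d),
\]
and Theorem~\ref{thm:two} gives the first bound.

For the second, take $J=J_{\bar k}=\{j\}$, $k(j)=0$, $\sigma=\pm1$ and
$H=2C_2c|p_j|$. The H\"older bound follows from \eqref{eq:room} as before, and
\eqref{eq:neg} holds since $|J|=1$. Assumption (S) holds because
\[
\Big|\sum_{|\ell|\le3d}W_{|\ell|}z^\ell\Big|
=|h_j(\lambda)|\sum_{s\in I}\chi_0(s/T)
\lesssim c\,\eps_0\sqrt{M_0|I|}\lesssim c\sqrt{d|I|}.
\]
By \eqref{eq:sep}, \eqref{eq:swap} and Lemmas~\ref{lem:bump}
and~\ref{lem:sample}, the risk is
$\gtrsim c\,\eps_0\sqrt{\mu_{\bar k}}\gtrsim c\,\eps_0\,d^{-\eta/2}$.

\section{Postponed proofs for Section~\ref{sec:appl}}\label{app:ex}

We drop the index $T$ and write $X=(X_s)_{s\in\Z}$.

\subsection{Proof of Proposition~\ref{prop:ex}}
The sums in (C) and (S) have the form $X^\top AX-\E[X^\top AX]$, with $A$
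symmetric and finitely supported. We have $\|A\|_F^2\le|I|$ for (C) and
$\|A\|_F^2\le16d|I|$ for (S). So it suffices to prove
\begin{equation}\label{eq:quad}
\|X^\top AX-\E[X^\top AX]\|_{L^q}\le C_q\Theta^2\|A\|_F .
\end{equation}
For independent centred variables, that is, for $\mathsf F=I$, this is Whittle's
inequality \cite[Theorem~2]{Wh}. Case (i) follows by truncating $\xi$ and
passing to the limit, since
$\|\mathsf F^\top A\mathsf F\|_F\le\|\mathsf F\|^2\|A\|_F$.

In case (ii) we follow the martingale argument of \cite{Wu,LW}. Let $p\ge2$ and
let $Z\in L^p$ be a function of $(\xi_i)$. Burkholder's inequality, applied to
the martingale differences of $Z$, gives
\[
\|Z-\E Z\|_{L^p}^2\le C_p\sum_i\|Z-Z^{(i)}\|_{L^p}^2 .
\]
Let $y_s$ be the Euclidean norm of row $s$ of $A$. This inequality with $p=2q$,
and Young's convolution inequality, give $\|(AX)_s\|_{L^{2q}}\le C_q\Theta y_s$.
For $Z=X^\top AX$ we have $Z-Z^{(i)}=(X-X^{(i)})^\top A(X+X^{(i)})$. By
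H\"older's inequality,
\[
\|Z-Z^{(i)}\|_{L^q}\le2C_q\Theta\sum_{s\ge i}\delta_{s-i}\,y_s .
\]
The inequalities of Burkholder and Young now give \eqref{eq:quad}.

\subsection{Proof of Corollary~\ref{cor:pred}}
The vector $\mathbf V=\widehat\bt-\bt^*_{t,T}$ is a function of
$(\xi_i)_{i\le t-2d}$. It is therefore independent of
$\widetilde{\mathbf X}=\E[\mathbf X\mid\xi_i,\ i>t-2d]$. The covariance matrix of
$\widetilde{\mathbf X}$ is dominated by that of $\mathbf X$, and hence by $2LI$.
Thus
$\|\mathbf V^\top\widetilde{\mathbf X}\|_{L^2}\le\sqrt{2L}\,\|\mathbf V\|_{L^2}$.

By telescoping conditional expectations, each coordinate of
$\mathbf X-\widetilde{\mathbf X}$ has $L^4$ norm at most
$\sum_{n\ge d}\delta_n\lesssim d^{-1/2}$. Hence
$\|\mathbf X-\widetilde{\mathbf X}\|_{L^4}\lesssim1$, and
$\|\mathbf V^\top(\mathbf X-\widetilde{\mathbf X})\|_{L^2}
\lesssim\|\mathbf V\|_{L^4}$. Proposition~\ref{prop:ex} and
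Theorem~\ref{thm:S} with $q=4$ complete the proof.

\end{document}
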